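\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs,enumerate}
\usepackage[all]{xy}
\setkomafont{section}{\bfseries\Large}

\newtheorem{Def}{Definition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Th}[Def]{Theorem}
\theoremstyle{definition}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dT}{\widetilde{\mathcal{T}}}
\newcommand{\sus}{\mathscr{S}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}

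\begin{document}

\title{\Large\MakeUppercase{Exact sequences for smooth Pimsner algebras
by means of the Toeplitz coproduct}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\small
We give a short proof of the theorem of Gabriel and Grensing that the Toeplitz
algebra of a tame subalgebra of a Pimsner algebra is equivalent to its base
algebra, and of the resulting six-term exact sequence. The coproduct
$S\mapsto S\otimes S$ reduces the main step to a rank-one deformation of the
ordinary unilateral shift. This step needs no growth condition, and tameness is
used for a single Morita equivalence.
\end{abstract}

\section{Introduction}
The exact sequence of Pimsner and Voiculescu \cite{PV} rests on the fact that
the Toeplitz algebra of an automorphism has the same $K$-theory as its base
algebra. J.~Cuntz \cite{Cu84} proved this with quasihomomorphisms, and later
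carried the method over to locally convex algebras (\cite{Cu97}, \cite{Cu05},
see also \cite{CMR}). It was extended to endomorphisms by M.~Khoshkam and
G.~Skandalis \cite{KS} and to $C^*$-correspondences by M.~Pimsner \cite{Pi}.
A version of Pimsner's argument for rings was recently given by T.~Lescure
\cite{Le}.

O.~Gabriel and M.~Grensing \cite{GG10} treat locally convex subalgebras $D$ of
Pimsner algebras. If $D$ is tame, they show that the inclusion
$\cA\to\cT_D$ of the base algebra into the Toeplitz algebra is inverted by
every split exact, diffotopy invariant and stable functor (Theorem~27 there),
and they deduce a six-term sequence (Theorem~33). The published version
\cite{GG13} uses the same method for smooth generalized crossed products. The
difficult point is that a certain quasihomomorphism from $\cT_D$ to an algebra
$C$ of ``compact operators'' is left invertible. For this, Cuntz's diffotopy in
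the tensor square of the Toeplitz algebra is tensored with $D$. One then has to
determine a non-constant family of algebras along this diffotopy and to extend a
Morita context over the family.

We replace this part of the argument by a formula. The left inverse is induced
by the homomorphism
\[
 \mu:C\to\cK\otimes\cT_D,\qquad
 e_{mn}\otimes b\mapsto e_{mn}\otimes(S^m\bar S^n\otimes b),
\]
which involves no frames. To see that it is a left inverse, we use the coaction
$\cT_D\to\cT\otimes\cT_D$ of the smooth Toeplitz algebra $\cT$. After the
coaction, $\cT_D$ is just a coefficient algebra, and what remains is an identity
about $\cT$ alone. It is proved by rotating one column of the shift. There is no
family of algebras and no second Morita context, and left invertibility holds
without tameness. We obtain the two theorems of \cite{GG10} as Theorems
\ref{main} and \ref{six}. The $C^*$-algebra around $D$ plays no role.

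Several ingredients are borrowed. The algebras $\cT_D$ and $C$, the
quasihomomorphism, the frames and the description of the quotient come from
\cite{GG10}. The rotation in section \ref{morita} is Cuntz's argument for Morita
contexts (\cite{Cu05}, Lemma~7.2), written out in our case. The deformation in
Lemma \ref{scalar} is the image of Cuntz's diffotopy (\cite{Cu97}, Lemma~6.2)
under a character of the second tensor factor. The coproduct of the Toeplitz
$C^*$-algebra is studied in \cite{AGL}, and $\mu$ is a form of Fell's absorption
principle. Transporting a scalar homotopy along a coaction is a familiar device
in the theory of $K$-amenable groups (\cite{Cu83b}, \cite{JV}). Our contribution
is the use of this device for Toeplitz algebras in section \ref{equiv}, which we
have not found in the literature.

\section{Preliminaries}
Locally convex algebras are complete, with jointly continuous multiplication.
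Homomorphisms are continuous, and $\otimes$ is the completed projective tensor
product. We write $ZB$ for the algebra of smooth maps $[0,1]\to B$ whose
derivatives of positive order vanish at $0$ and $1$, and $\sus B$ for the ideal
of those which themselves vanish there. A diffotopy is a homomorphism into some
$ZB$. We fix real functions $f,g\in Z\mC$ with
\[
 f^2+g^2=1,\qquad f(0)=g(1)=0,\qquad f(1)=g(0)=1.
\]

A family in a locally convex space, indexed by $\mN$ or $\mN^2$, has
\emph{polynomial growth} if each continuous seminorm is polynomially bounded on
it. Products and tensor products of such families have polynomial growth.

Let $\cK$ be the algebra of rapidly decreasing matrices, with matrix units
$e_{mn}$ ($m,n\geq0$), and put $e:=e_{00}$. The elements of $\cK\otimes B$ are
the series $\sum e_{mn}\otimes b_{mn}$ for which all the seminorms
\begin{equation}\label{seminorms}
 \sum_{m,n}(1+m+n)^k\,p(b_{mn})
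 \qquad(k\in\mN,\ p\text{ a continuous seminorm on }B)
\end{equation}
are finite, and these seminorms define the topology. Thus a linear map defined
on finite sums, with values in a complete space, extends continuously as soon as
each seminorm of the image of $e_{mn}\otimes b$ is at most $(1+m+n)^kp(b)$ for
some $k$ and $p$. The same holds if each $b_{mn}$ is confined to a closed
subspace. We then say that the map \emph{extends by growth}.

\begin{Def}
Let $H$ be a functor from locally convex algebras to abelian groups. It is
\begin{itemize}
\item \emph{diffotopy invariant} if $H(\ev_0)=H(\ev_1):H(ZB)\to H(B)$ for all $B$;
\item \emph{stable} if $\kappa_B:B\to\cK\otimes B$, $b\mapsto e\otimes b$,
induces an isomorphism for all $B$;
\item \emph{split exact} if it takes extensions split by a homomorphism to short
exact sequences;
\item \emph{half-exact} if it takes extensions with a continuous linear
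splitting to sequences that are exact in the middle.
\end{itemize}
\end{Def}

Two homomorphisms $\varphi,\psi:B\to B'$ are \emph{orthogonal} if
$\varphi(B)\psi(B)=\psi(B)\varphi(B)=0$. For split exact $H$ one then has
\begin{equation}\label{add}
 H(\varphi+\psi)=H(\varphi)+H(\psi).
\end{equation}
Indeed, the projections identify $H(B\oplus B)$ with $H(B)\oplus H(B)$. So the
diagonal of $B\oplus B$ induces the sum of the maps induced by the two
inclusions, and we compose with $(b,b')\mapsto\varphi(b)+\psi(b')$.

\section{The smooth Toeplitz algebra and its double}
Let $S$ be the unilateral shift on $\ell^2(\mN)$ and $\bar S$ its adjoint, so
that $\bar SS=1$ and $S\bar S=1-e$. The smooth Toeplitz algebra $\cT$ of
\cite{Cu97} is the locally convex algebra $\cK\oplus\rho(C^\infty(\mT))$, where
$\rho(z^n)=S^n$ and $\rho(z^{-n})=\bar S^n$ for $n\geq0$. We denote by
$\pi:\cT\to C^\infty(\mT)$ the quotient map by $\cK$, and by
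$\chi:=\ev_1\circ\pi$ the character with $\chi(S)=\chi(\bar S)=1$. Put
\[
 T_{mn}:=S^m\bar S^n .
\]

\begin{Lem}\label{basis}
The map $\delta(x):=x-Sx\bar S$ is an isomorphism $\cT\to\cK$ of locally convex
spaces, and $\delta(T_{mn})=e_{mn}$.
\end{Lem}
\begin{proof}
The map $\delta$ is continuous, $\pi\circ\delta=0$, and
$\delta(T_{mn})=S^me\bar S^n=e_{mn}$. The families $S^m=\rho(z^m)$ and
$\bar S^n=\rho(z^{-n})$ have polynomial growth, so $e_{mn}\mapsto T_{mn}$ extends
by growth. The two maps are mutually inverse on the spans of the $T_{mn}$ and of
the $e_{mn}$, and these spans are dense.
\end{proof}

Hence $\cT\otimes B$ consists of the series $\sum T_{mn}\otimes b_{mn}$ with the
seminorms \eqref{seminorms}, and we may extend by growth on it as well.

The $T_{mn}$ form a monoid: $T_{mn}T_{kl}=T_{rs}$, where $(r,s)=(m+k-n,l)$ if
$k\geq n$ and $(r,s)=(m,l+n-k)$ if $k\leq n$. Since $\bar Se=0=eS$, we have,
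with the \emph{same} $(r,s)$,
\begin{equation}\label{grading}
 T_{mn}e_{kl},\quad e_{mn}T_{kl},\quad e_{mn}e_{kl}\ \in\ \{0,e_{rs}\}.
\end{equation}

\begin{Def}
The double of $\cT$ is the algebra
$\dT:=\{(x',x)\in\cT\oplus\cT\mid x'-x\in\cK\}$. We put
$\bT_{mn}:=(T_{mn},T_{mn})$ and $\be_{mn}:=(e_{mn},0)$, and define homomorphisms
$\nu:\cK\to\dT$ and $\sigma_0,\sigma_1,\varepsilon:\cT\to\dT$ by
\[
 \nu(x):=(x,0),\qquad \sigma_0(x):=(x,x),\qquad
 \sigma_1(x):=(Sx\bar S,x),\qquad \varepsilon(x):=\chi(x)\be_{00}.
\]
\end{Def}

The second projection gives an extension $0\to\cK\xrightarrow{\nu}\dT\to\cT\to0$,
which is split by both $\sigma_0$ and $\sigma_1$. Note that
\begin{equation}\label{sigma}
 \sigma_0(T_{mn})=\bT_{mn},\qquad \sigma_1(T_{mn})=\bT_{mn}-\be_{mn}.
\end{equation}

\begin{Lem}\label{scalar}
If $H$ is split exact and diffotopy invariant, then for every locally convex
algebra $B$
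\[
 H(\sigma_0\otimes\id_B)-H(\sigma_1\otimes\id_B)=H(\varepsilon\otimes\id_B).
\]
\end{Lem}
\begin{proof}
Let $V:=S(1-e)+fe_{00}+ge_{10}\in Z\cT$, and let $\bar V$ be its transpose. The
columns of $V$ are real and orthonormal, so $\bar VV=1$. By induction,
\[
 V^n=S^n(1-e)+f^ne_{00}+g\sum_{k=1}^nf^{n-k}e_{k0}.
\]
As $|f|\leq1$, the $r$-th derivative of $f^n$ is $O(n^r)$. So $V^n$, and likewise
$\bar V^n$, has polynomial growth in $Z\cT$. Therefore
$T_{mn}\mapsto V^m\bar V^n$ extends by growth to a map $\psi:\cT\to Z\cT$, which
is multiplicative because $\bar VV=1$. On the generators $S$ and $\bar S$ we read
off that
\[
 \pi\circ\psi_t=\pi,\qquad\psi_0=\id,\qquad\psi_1(x)=Sx\bar S+\chi(x)e .
\]
Thus $x\mapsto(\psi_t(x),x)$ is a diffotopy in $\dT$ from $\sigma_0$ to the
orthogonal sum $\sigma_1+\varepsilon$. Tensor it with $B$ and apply \eqref{add}.
\end{proof}

\section{Toeplitz algebras for locally convex subalgebras of $\cO_E$}
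From now on, $D$ is a unital locally convex algebra, $\cA\subseteq D$ is a closed
subalgebra containing $1$, and $\cE,\cF\subseteq D$ are $\cA$-subbimodules such
that
\begin{equation}\label{pairing}
 \cF\cE\subseteq\cA .
\end{equation}
In \cite{GG10}, $D$ is a self-adjoint subalgebra of the Pimsner algebra $\cO_E$
of a $C^*$-correspondence $E$ over $A$. There $\cA=D\cap A$, the bimodule $\cE$
consists of the generators $S_\xi$ that lie in $D$, and $\cF=\cE^*$. Condition
\eqref{pairing} is the relation $S_\xi^*S_\eta=\langle\xi|\eta\rangle$.

Let $D_{mn}$ be the closed linear span of $\cE^m\cA\cF^n$. Then $D_{00}=\cA$, and
\eqref{pairing} gives
\begin{equation}\label{Dgrading}
 D_{mn}D_{kl}\subseteq D_{rs}\qquad\text{whenever }T_{mn}T_{kl}=T_{rs}.
\end{equation}

\begin{Def}
We denote by
\begin{itemize}
\item $\cT_D\subseteq\cT\otimes D$ the closed span of the spaces
$T_{mn}\otimes D_{mn}$;
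\item $C\subseteq\cK\otimes D$ the closed span of the spaces
$e_{mn}\otimes D_{mn}$;
\item $\dT_D\subseteq\dT\otimes D$ the closed span of the spaces
$\bT_{mn}\otimes D_{mn}$ and $\be_{mn}\otimes D_{mn}$.
\end{itemize}
We define $\iota:\cA\to\cT_D$ by $a\mapsto1\otimes a$, and $\iota_C:\cA\to C$ by
$a\mapsto e\otimes a$.
\end{Def}

Each of these spaces consists of the corresponding series with rapidly decreasing
coefficients in the $D_{mn}$. By \eqref{grading} and \eqref{Dgrading} they are
algebras, and $C$ is stable under left and right multiplication by $\cT_D$. The
algebra $\cT_D$ is topologically generated by $1\otimes\cA$, $S\otimes\cE$ and
$\bar S\otimes\cF$, and $C=(\delta\otimes\id)(\cT_D)$. So, up to the order of the
tensor factors, $\cT_D$ is the Toeplitz algebra of \cite{GG10}, and $C$ is the
target of the minimal quasihomomorphism
$(\alpha,\bar\alpha)=(\id,\Ad(S\otimes1))$ used there.

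Tensoring $\nu$ and $\sigma_i$ with $\id_D$ and restricting, we obtain an
extension
\[
 0\longrightarrow C\xrightarrow{\ \nu^D\ }\dT_D\longrightarrow\cT_D\longrightarrow0
\]
which, by \eqref{sigma}, has the two splittings $\sigma_0^D$ and $\sigma_1^D$.

\begin{Def}
For split exact $H$, let $y:H(\cT_D)\to H(C)$ be the unique map with
\[
 H(\nu^D)\circ y=H(\sigma^D_0)-H(\sigma^D_1).
\]
\end{Def}
This is the usual definition of $H(\alpha,\bar\alpha)$, see \cite{Cu83a} and
\cite{CT}, section~3.2. We need nothing else about quasihomomorphisms.

\section{Morita equivalence of $C$ and the base algebra}\label{morita}
\begin{Def}
We call $D$ tame if there are $N\geq1$ and elements $u_{n,i}\in D_{n0}$,
$v_{n,i}\in D_{0n}$ \textup{(}$n\geq0$, $1\leq i\leq N$\textup{)}, of polynomial
growth in $n$, such that $\sum_{i}u_{n,i}v_{n,i}=1$ for every $n$.
\end{Def}
The admissible sequences of polynomial growth in \cite{GG10} are of this kind,
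with $v_{n,i}=u_{n,i}^*$; in degree zero one takes $1,0,\dots,0$. If $D$ is tame,
then $1\in D_{nn}$, so that $P_n:=e_{nn}\otimes1$ lies in $C$.

\begin{Prop}\label{context}
If $D$ is tame and $H$ is diffotopy invariant and stable, then $H(\iota_C)$ is an
isomorphism.
\end{Prop}
\begin{proof}
Consider the following families of polynomial growth in $Z(\cK\otimes C)$:
\begin{align*}
 X_m&:=g\,e\otimes P_m+f\sum_ie_{mN+i,0}\otimes(e_{0m}\otimes v_{m,i}),\\
 Y_n&:=g\,e\otimes P_n+f\sum_ie_{0,nN+i}\otimes(e_{n0}\otimes u_{n,i}).
\end{align*}
The indices $nN+i$ are positive and pairwise distinct. Hence $Y_nX_m=0$ for
$m\neq n$, and $Y_nX_n=(g^2+f^2)\,e\otimes P_n=e\otimes P_n$. It follows that
\[
 \Theta(e_{mn}\otimes b):=X_m\,\bigl(e\otimes(e_{mn}\otimes b)\bigr)\,Y_n
 \qquad(b\in D_{mn})
\]
is multiplicative. It extends by growth to a diffotopy
$\Theta:C\to Z(\cK\otimes C)$. We have $\Theta_0=\kappa_C$ and
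\[
 \Theta_1(e_{mn}\otimes b)=\sum_{i,j}e_{mN+i,\,nN+j}\otimes
 (e\otimes v_{m,i}\,b\,u_{n,j}).
\]
By \eqref{Dgrading}, $v_{m,i}\,b\,u_{n,j}\in\cA$. So
$\Theta_1=(\id\otimes\iota_C)\circ\theta$ for a homomorphism
$\theta:C\to\cK\otimes\cA$. Since $H(\Theta_1)=H(\kappa_C)$ is bijective,
$H(\theta)$ is injective.

The matrices $X_0$ and $Y_0$ have entries in $e\otimes\cA$. Hence $\Theta$
restricts on $e\otimes\cA$ to a diffotopy in $\cK\otimes\cA$ from $\kappa_\cA$ to
$\theta\circ\iota_C$. Thus $H(\theta)\circ H(\iota_C)=H(\kappa_\cA)$ is
bijective. So $H(\theta)$ is bijective, and therefore $H(\iota_C)$ is too.
\end{proof}

\section{The coaction and the equivalence of $\cT_D$ with $\cA$}\label{equiv}
In this section, tameness is assumed only where it is mentioned.

\begin{Lem}\label{coaction}
The formula
\[
 w_{mn}\otimes b\longmapsto w_{mn}\otimes(T_{mn}\otimes b)\qquad(b\in D_{mn})
\]
defines homomorphisms
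\[
 \Delta:\cT_D\to\cT\otimes\cT_D,\qquad
 \mu:C\to\cK\otimes\cT_D,\qquad
 \widetilde\Delta:\dT_D\to\dT\otimes\cT_D,
\]
where $w=T$ for $\Delta$, $w=e$ for $\mu$, and $w\in\{\bT,\be\}$ for
$\widetilde\Delta$. They satisfy, for $i=0,1$,
\[
 \widetilde\Delta\circ\nu^D=(\nu\otimes\id)\circ\mu,\qquad
 \widetilde\Delta\circ\sigma^D_i=(\sigma_i\otimes\id)\circ\Delta,\qquad
 (\varepsilon\otimes\id)\circ\Delta=(\nu\otimes\id)\circ\kappa_{\cT_D}.
\]
\end{Lem}
\begin{proof}
The maps extend by growth, since $w_{mn}$ and $T_{mn}$ have polynomial growth.
Let $T_{mn}T_{kl}=T_{rs}$. By \eqref{grading}, a product $w_{mn}w'_{kl}$ is
either zero or of the form $w''_{rs}$. In the first case, both the product of
$w_{mn}\otimes b$ and $w'_{kl}\otimes b'$ and the product of their images vanish.
In the second case, the product of the images is
$w''_{rs}\otimes(T_{rs}\otimes bb')$, which is the image of the product. So the
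maps are multiplicative. The first identity holds because
$\nu(e_{mn})=\be_{mn}$, the second by \eqref{sigma}, and the third because
$\chi(T_{mn})=1$.
\end{proof}

\begin{Th}\label{main}
Let $H$ be a split exact functor.
\begin{enumerate}[(i)]
\item We have $y\circ H(\iota)=H(\iota_C)$. In particular, $y$ is right
invertible whenever $H(\iota_C)$ is.
\item If $H$ is diffotopy invariant, then $H(\mu)\circ y=H(\kappa_{\cT_D})$. In
particular, $y$ is left invertible if $H$ is also stable.
\end{enumerate}
If $D$ is tame and $H$ is split exact, diffotopy invariant and stable, then
$H(\iota):H(\cA)\to H(\cT_D)$ is an isomorphism.
\end{Th}
\begin{proof}
(i) By \eqref{sigma}, $\sigma_0^D\circ\iota$ is the orthogonal sum of
$\sigma_1^D\circ\iota$ and $\nu^D\circ\iota_C$. Now use \eqref{add} and the
injectivity of $H(\nu^D)$.

(ii) We combine Lemma \ref{coaction} with Lemma \ref{scalar} for $B=\cT_D$:
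\begin{align*}
 H(\nu\otimes\id)\circ H(\mu)\circ y
 &=H(\widetilde\Delta)\circ\bigl(H(\sigma_0^D)-H(\sigma_1^D)\bigr)\\
 &=\bigl(H(\sigma_0\otimes\id)-H(\sigma_1\otimes\id)\bigr)\circ H(\Delta)\\
 &=H(\varepsilon\otimes\id)\circ H(\Delta)\\
 &=H(\nu\otimes\id)\circ H(\kappa_{\cT_D}).
\end{align*}
The map $H(\nu\otimes\id)$ is injective by split exactness, and (ii) follows.

Finally, let $D$ be tame. Then $y$ is injective by (ii), and $y\circ H(\iota)$ is
bijective by (i) and Proposition \ref{context}. Hence $y$ and $H(\iota)$ are
bijective.
\end{proof}

\section{Identification of the kernel and the quotient}
Let $\pi_D:\cT_D\to C^\infty(\mT)\otimes D$ and $\chi_D:\cT_D\to D$ be the
restrictions of $\pi\otimes\id$ and $\chi\otimes\id$. The following conditions
are those of \cite{GG10}.

\begin{Def}
We say that $D$ is
\begin{itemize}
\item \emph{gauge-smooth} if there is a homomorphism
$\tau:D\to C^\infty(\mT)\otimes D$ such that $\tau(b)=z^{m-n}\otimes b$ for
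$b\in D_{mn}$;
\item \emph{generated by $\cE$} if the $D_{mn}$ span a dense subspace of $D$;
\item \emph{canonically split} if
$(\rho\otimes\id)(\pi_D(\cT_D))\subseteq\cT_D$.
\end{itemize}
A \emph{smooth Pimsner algebra} is a tame $D$ with these three properties.
\end{Def}

\begin{Prop}\label{extension}
For a smooth Pimsner algebra $D$ there is a linearly split extension
\[
 0\longrightarrow C\longrightarrow\cT_D\xrightarrow{\ \chi_D\ }D\longrightarrow0 .
\]
\end{Prop}
\begin{proof}
We have $\chi_D=(\ev_1\otimes\id)\circ\pi_D$ and $\pi_D=\tau\circ\chi_D$, as one
sees on $T_{mn}\otimes D_{mn}$. So
$\Ker\chi_D=\Ker\pi_D=\cT_D\cap(\cK\otimes D)$.

Since $1\in D_{11}$, the element $P_0=(T_{00}-T_{11})\otimes1$ lies in $\cT_D$.
Multiplying it by $S^m\otimes\cE^m\cA$ on the left and by $\bar S^n\otimes\cF^n$
on the right, we get $C\subseteq\Ker\chi_D$. Conversely, each
$x\in\cT_D\cap(\cK\otimes D)$ is the sum of the convergent series
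$\sum_{m,n}P_mxP_n$, whose terms lie in $C\cT_DC\subseteq C$. So $\Ker\chi_D=C$.

Put $s:=(\rho\otimes\id)\circ\tau:D\to\cT\otimes D$. Then
$s\circ\chi_D=(\rho\otimes\id)\circ\pi_D$ takes values in $\cT_D$, and
$\chi_D\circ s\circ\chi_D=\chi_D$. As $\chi_D$ has dense image, it follows that
$s(D)\subseteq\cT_D$ and $\chi_D\circ s=\id_D$.
\end{proof}

\section{The six-term exact sequence}
Let $H$ be half-exact, diffotopy invariant and stable. We use the Puppe sequence
(\cite{CT}, Lemma~4.1.5): a linearly split extension $0\to I\to B\to Q\to0$ gives
a natural exact sequence
\[
 \cdots\to H(\sus I)\to H(\sus B)\to H(\sus Q)\to H(I)\to H(B)\to H(Q),
\]
and $H$ is split exact.

We also use Bott periodicity, the natural isomorphism $H(\sus^2B)\cong H(B)$. It
follows from Theorem \ref{main} by Cuntz's usual argument, which we recall. For
$D=\cA=\cE=\cF=\mC$ we have $\cT_D=\cT$, and the theorem for the functor
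$H(\,\cdot\otimes B)$ gives $H(\Ker\chi\otimes B)=0$ for all $B$. Put
$J:=\{h\in C^\infty(\mT)\mid h(1)=0\}$. The Puppe sequence of
$0\to\cK\to\Ker\chi\to J\to0$, tensored with $B$, then yields
$H(\sus J\otimes B)\cong H(\cK\otimes B)\cong H(B)$. Finally, the inclusion
$\sus\mC\to J$ is a diffotopy equivalence. An inverse is given by composition
with a smooth map of the circle of degree one that sends a neighbourhood of $1$
to $1$.

\begin{Th}\label{six}
Let $D$ be a smooth Pimsner algebra, and let $H$ be half-exact, diffotopy
invariant and stable. Then there is an exact sequence
\[
\xymatrix{
 H(\cA)\ar[r]&H(\cA)\ar[r]&H(D)\ar[d]\\
 H(\sus D)\ar[u]&H(\sus\cA)\ar[l]&H(\sus\cA).\ar[l]}
\]
\end{Th}
\begin{proof}
By periodicity, the Puppe sequence of the extension in Proposition
\ref{extension} closes up to a six-term sequence. In it we replace $C$ by $\cA$
using Proposition \ref{context}, and $\cT_D$ by $\cA$ using Theorem \ref{main}.
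Both results apply to $H$ and to $H\circ\sus$.
\end{proof}

\begin{Rem}
The horizontal maps can be read off from the proof. The map $H(\cA)\to H(D)$ is
induced by the inclusion $\chi_D\circ\iota$. For $c\in C$ we have orthogonal
decompositions $\sigma_0^D(c)=(c,0)+(0,c)$ and
$\sigma_1^D(c)=(\bar\alpha(c),0)+(0,c)$. So $y$, composed with the map induced by
$C\subseteq\cT_D$, equals $1-H(\bar\alpha|_C)$. Now
$H(\iota)^{-1}=H(\iota_C)^{-1}\circ y$ and
$H(\iota_C)^{-1}=H(\kappa_\cA)^{-1}\circ H(\theta)$. Hence the map
$H(\cA)\to H(\cA)$ is $1-H(\kappa_\cA)^{-1}\circ H(\lambda)$, where
\[
 \lambda(a):=\theta(e_{11}\otimes a)
 =\sum_{i,j}e_{N+i,N+j}\otimes v_{1,i}\,a\,u_{1,j}.
\]
\end{Rem}

\section{Application to smooth generalized crossed products}
We check that the setting of \cite{GG13} is covered as well. There $D$ is a
unital locally convex algebra with an involution and a circle action, whose orbit
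map $\tau:D\to C^\infty(\mT)\otimes D$ is continuous. It is generated, as an
involutive algebra, by the spectral subspaces $D^{(0)}$ and $D^{(1)}$. Tameness
in that paper provides frames $\sum_i\eta_{n,i}\eta_{n,i}^*=1$ with
$\eta_{n,i}\in D^{(n)}$, of bounded length, such that $\eta_{n,i}$ and
$\eta_{n,i}^*$ have polynomial growth.

\begin{Prop}
Such an algebra is a smooth Pimsner algebra, with $\cA=D^{(0)}$, $\cE=D^{(1)}$
and $\cF=D^{(-1)}$.
\end{Prop}
\begin{proof}
By assumption, $D$ is gauge-smooth and generated by $\cE$. Since
$\cE\cF\subseteq\cA$, the space $D_{mn}$ lies in $D_{m-n,0}$ for $m\geq n$ and in
$D_{0,n-m}$ for $m\leq n$. In these two cases $\rho(\pi(T_{mn}))$ is $T_{m-n,0}$
and $T_{0,n-m}$ respectively, so $D$ is canonically split.

For $n\geq0$, the $n$-th Fourier coefficient of $\tau$ is a continuous projection
onto $D^{(n)}$, and it maps the dense span of the $D_{kl}$ into $D_{n0}$. Hence
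$D^{(n)}=D_{n0}$, and likewise $D^{(-n)}=D_{0n}$. After padding the frames with
zeros we may take $u_{n,i}=\eta_{n,i}$ and $v_{n,i}=\eta_{n,i}^*$. So $D$ is
tame.
\end{proof}

Theorems \ref{main} and \ref{six} therefore apply to the examples whose tameness
is verified in \cite{GG10} and \cite{GG13}, in particular to the smooth quantum
Heisenberg manifolds.

\end{document}
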